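# A short proof of the classification of finite-dimensional highest weight modules over generalized quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azam, Yamane and Yousofzadeh listed the finite-dimensional irreducible highest weight modules of the generalized quantum groups with finite irreducible root system and infinite-dimensional positive part. We prove their theorem directly from the commutation relations. A convexity argument replaces the longest element of the Weyl groupoid, and the explicit lists come from one inequality. We also correct one misprinted family in rank four.

## 1. Introduction

### 1.1 Previous work and what is new

Kac [K, Theorem 8] classified the finite-dimensional irreducible modules of the basic Lie superalgebras. For generalized quantum groups $U(\chi)$, the analogous classification is the main theorem of Azam, Yamane and Yousofzadeh [AYY, Theorems 7.1–7.3, 7.5–7.7]; numbering refers to the arXiv version. One rank-two case was treated earlier in [Y1].

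Theirs is the only proof of the full theorem that I know. It uses Kharchenko's PBW theorem, the theory of Weyl groupoids, and Heckenberger's Lusztig isomorphisms [H2]. It constructs, type by type, a special reduced expression of the longest element and transports the highest weight along it.

For Lie superalgebras a shorter route is known [S, SW, CSW]. One uses the odd reflections of Leites, Saveliev and Serganova to test integrability over the even subalgebra. One then uses that the enveloping algebra is finite over that of the even part. This last step does not transfer directly to $U(\chi)$, which comes with no such subalgebra. I borrow the first step from these works. The reflection group used below also appears in [Y2].

The new points are these.

1. A convexity argument on the set of weights (Proposition 4) gives finite-dimensionality. It covers the non-super types and the root-of-unity parameters too. In rank $N$ we compute at most $N$ reflections.
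2. All the exceptional conditions are the solutions of one inequality, (8). We solve it in every case, including those left to direct computation in [AYY].
3. The proof uses no PBW theorem, Weyl groupoid, longest element or isomorphism of algebras. Its only Lie-theoretic input is that a Cartan matrix of finite type is invertible and has a finite Weyl group.

Lemma 2 is a module-level form of Heckenberger's isomorphisms, and its commutator identities are known ([H2], [AYY, Lemma 4.2]). We prove it in full.

### 1.2 Notation

The ground field $\Bbbk$ has characteristic zero, and $\mathbb N=\{0,1,2,\dots\}$. Let $Q$ be the free abelian group with basis $\Pi=\{\alpha_1,\dots,\alpha_N\}$, and let $\chi:Q\times Q\to\Bbbk^\times$ be a bihomomorphism. Put
$$q_\alpha=\chi(\alpha,\alpha),\qquad \langle\alpha,\beta\rangle=\chi(\alpha,\beta)\chi(\beta,\alpha),\qquad\text{so that}\quad q_{\alpha+\beta}=q_\alpha q_\beta\langle\alpha,\beta\rangle .$$
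We call $\alpha,\beta$ *orthogonal* if $\langle\alpha,\beta\rangle=1$. The *diagram* of $\chi$ has vertices labelled $q_i=q_{\alpha_i}$, and non-orthogonal vertices are joined by an edge labelled $\langle\alpha_i,\alpha_j\rangle$.

The $Q$-graded algebra $U(\chi)$ is generated by $E_i,F_i$ of degrees $\pm\alpha_i$ and by commuting elements $K_\alpha,L_\alpha$ of degree $0$, multiplicative in $\alpha\in Q$. They satisfy $[E_i,F_j]=\delta_{ij}(L_{\alpha_i}-K_{\alpha_i})$ and
$$K_\alpha X=\chi(\alpha,\gamma)XK_\alpha,\qquad L_\alpha X=\chi(\gamma,\alpha)^{-1}XL_\alpha\qquad(\deg X=\gamma).\tag{1}$$
We never use the remaining relations.

Let $V=\mathcal L_\chi(\Lambda)$ be the irreducible highest weight module. It is $Q$-graded and has no proper nonzero graded submodule. It is generated by a nonzero vector of degree $0$ that is killed by the $E_i$ and on which the $K_\alpha,L_\alpha$ act by the character $\Lambda$. Put
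$$\lambda(\alpha)=\Lambda(K_\alpha L_{-\alpha}),\qquad \lambda_i=\lambda(\alpha_i).$$
Call $\lambda$ *dominant* if $\lambda_i=q_i^{a_i}$ with $a_i\in\mathbb N$ whenever $q_i$ is not a root of unity.

### 1.3 The standard diagrams

Let $q$ not be a root of unity.

**Cartan type.** No $q_i$ is a root of unity, and $\langle\alpha_i,\alpha_j\rangle=q_i^{a_{ij}}$ for a Cartan matrix $(a_{ij})$ of finite type.

**Super types A, B, C, D.** Let $p^2=q$ and $m,n\ge1$. Take pairwise orthogonal independent vectors
$$(e_1,\dots,e_{n+m})=(\delta_1,\dots,\delta_n,\varepsilon_1,\dots,\varepsilon_m),\qquad q_{\delta_i}=-p^{-1},\quad q_{\varepsilon_j}=p.$$
Put $\alpha_i=e_i-e_{i+1}$ for $i<n+m$. In type A these form $\Pi$. In the other types $N=n+m$, and we add:

- $\alpha_N=\varepsilon_m$ in type B;
- $\alpha_N=2\varepsilon_m$ in type C, where $n=1$ and $m\ge2$;
- $\alpha_N=\varepsilon_{m-1}+\varepsilon_m$ in type D, where $m\ge2$.

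**Exceptional types.** These diagrams are paths.

| Type | Vertex labels | Edge labels | Parameters |
|---|---|---|---|
| F(4) | $-1,\ q,\ q^2,\ q^2$ | $q^{-1},\ q^{-2},\ q^{-2}$ | |
| G(3) | $-1,\ q,\ q^3$ | $q^{-1},\ q^{-3}$ | |
| Ex2 | $\zeta,\ q$ | $q^{-1}$ | $\zeta$ of order 3 |
| Ex3 | $q,\ -1,\ r$ | $q^{-1},\ r^{-1}$ | $r\ne1,\ qr\neq1$ |
| Ex4 | $q,\ q,\ -1,\ r$ | $q^{-1},\ q^{-1},\ r^{-1}$ | $r=-q^{-1}$ |

We write $2321$ for $2\alpha_1+3\alpha_2+2\alpha_3+\alpha_4$, and so on.

### 1.4 The theorem

**Theorem.**

(a) *Let $N=1$, with $q_1$ equal to $1$ or not a root of unity. Then $\dim V<\infty$ if and only if $\lambda_1\in q_1^{\mathbb N}$.*

(b) *In Cartan type, in super types A and C, and in type Ex3 with $qr$ a root of unity, $\dim V<\infty$ if and only if $\lambda$ is dominant.*

(c) *In all other cases take $\theta$ and $b_0$ from the table below. Then $\dim V<\infty$ if and only if $\lambda$ is dominant, $\lambda(\theta)=q_\theta^{\,b}$ for some $b\in\mathbb N$, and either $b\ge b_0$ or one of the alternatives in the last column holds.*

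| Type | $\theta$ | $q_\theta$ | $b_0$ | Alternatives for $b<b_0$ |
|---|---|---|---|---|
| B | $\delta_n$ | $-p^{-1}$ | $2m$ | $b=2x$ is even and $\lambda_i=1$ for all $i>n+x$ |
| D | $2\delta_n$ | $q^{-2}$ | $m$ | $\lambda_n\cdots\lambda_{n+b}=q^{-b}$ and, if $b\le m-2$, $\lambda_i=1$ for all $i>n+b$ |
| F(4) | $2321$ | $q^{-3}$ | $4$ | $\lambda=1$; or $b=2$, $\lambda_2=\lambda_4=1$, $\lambda_1\lambda_3=q^{-3}$; or $b=3$, $\lambda_2=q\lambda_4$, $\lambda_1\lambda_3\lambda_4^2=q^{-6}$ |
| G(3) | $121$ | $-q^{-1}$ | $6$ | $\lambda=1$; or $b=4$, $\lambda_2=1$, $\lambda_1\lambda_3=q^{-4}$ |
| Ex2 | $21$ | $\zeta q^{-1}$ | $2$ | $\lambda=1$ |
| Ex3 | $121$ | $(qr)^{-1}$ | $2$ | $\lambda=1$; or $b=1$, $\lambda_2=1$; or $b=1$, $\lambda_1\lambda_2=q^{-1}$ |
| Ex4 | $1231$ | $r$ | $3$ | $\lambda=1$; or $b=1$, $\lambda_2=\lambda_3=1$; or $b=2$, $\lambda_3=1$; or $b=2$, $\lambda_2\lambda_3=q^{-1}$ |

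Here $\delta_n=\alpha_n+\dots+\alpha_N$ in type B, and $2\delta_n=2(\alpha_n+\dots+\alpha_{N-2})+\alpha_{N-1}+\alpha_N$ in type D. Section 6 matches this statement with [AYY] and treats non-standard diagrams.

## 2. Changing the highest vector

Let $S=\{\mu\in Q:V_\mu\neq0\}$. By (1), the $K_\alpha$ and $L_\alpha$ act on each $V_\mu$ by scalars, and (1) holds for every homogeneous operator $X$ on $V$. In particular $K_\alpha L_\alpha^{-1}$ acts on $V_\mu$ by
$$\lambda^\mu(\alpha):=\lambda(\alpha)\langle\alpha,\mu\rangle .$$

A *frame* is a pair $(\Delta,\nu)$, with $\Delta$ a basis of $Q$ and $\nu\in Q$, for which there are operators $E_\alpha,F_\alpha$ on $V$ of degrees $\pm\alpha$ ($\alpha\in\Delta$) such that:

- **(F1)** $[E_\alpha,F_\beta]=\delta_{\alpha\beta}(L_\alpha-K_\alpha)$;
- **(F2)** no proper nonzero graded subspace is stable under all these operators;
- **(F3)** some nonzero $v\in V_\nu$ is killed by all the $E_\alpha$.

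Thus $(\Pi,0)$ is a frame. Relations (1) and (F1) are preserved if we exchange $E\leftrightarrow F$ and $K\leftrightarrow L$, transpose $\chi$, and negate degrees. So every identity derived from them has a *mirror image*.

Put $(n)_z=1+z+\dots+z^{n-1}$ and
$$h(z,\ell)=\min\{n\in\mathbb N:(n+1)_z\,(z^n-\ell)=0\}\in\mathbb N\cup\{\infty\}.$$
If $z\ne1$ is a root of unity, $h(z,\ell)$ is always finite. For any other $z$, it is finite exactly when $\ell\in z^{\mathbb N}$.

**Lemma 1.** *Let $(\Delta,\nu)$ be a frame.*

(i) *$V$ is spanned by the monomials in the $F_\alpha$ applied to $v$. Hence $S\subset\nu-\mathbb N\Delta$, and each $V_\mu$ is finite-dimensional. A vector of degree $\mu\ne\nu$ killed by all $E_\alpha$ is zero.*

(ii) *Let $0\neq\gamma\in\mathbb N\Delta$. An operator of degree $\gamma$ commuting with all $F_\alpha$ is zero. So is an operator of degree $-\gamma$ commuting with all $E_\alpha$.*

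(iii) *For $\alpha\in\Delta$, we have $F_\alpha^nv\ne0$ if and only if $n\le h(q_\alpha,\lambda^\nu(\alpha))$. If $n\ge1$ and $(n)_{q_\alpha}=0$, then $E_\alpha^n=F_\alpha^n=0$.*

*Proof.* (i) Suppose $0\ne u\in V_\mu$ is killed by all $E_\alpha$. By (F1), the $F$-monomials applied to $u$ span a stable graded subspace, which is $V$ by (F2). Applying this to both $u$ and $v$ gives $\pm(\mu-\nu)\in\mathbb N\Delta$, so $\mu=\nu$.

(ii) The first operator kills $v$ for reasons of degree, so it kills $V$. Let $Y$ be the second, and let $\mu\in S$. If $Y$ kills $V_{\mu+\alpha}$ for all $\alpha\in\Delta$, then $YV_\mu$ is killed by all $E_\alpha$, so it vanishes by (i). Now induct on the height of $\nu-\mu$.

(iii) From (1) and (F1),
$$[E_\alpha,F_\alpha^{n+1}]=(n+1)_{q_\alpha}F_\alpha^{n}\,(L_\alpha-q_\alpha^{-n}K_\alpha).\tag{2}$$
The other $E_\beta$ commute with $F_\alpha$. So by (i), $F_\alpha^{n+1}v=0$ if and only if the right side of (2) kills $v$. This gives the first claim. The second follows from (2), its mirror image, and (ii). ∎

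Lemma 1 already proves part (a) of the Theorem.

Call $\alpha\in\Delta$ *reflectable* in the frame $(\Delta,\nu)$ if all the numbers
$$h=h(q_\alpha,\lambda^\nu(\alpha)),\qquad m_\beta=h(q_\alpha,\langle\alpha,\beta\rangle^{-1})\quad(\beta\in\Delta\setminus\{\alpha\})$$
are finite. This is automatic when $q_\alpha\ne1$ is a root of unity.

**Lemma 2 (reflection).** *If $\alpha$ is reflectable in $(\Delta,\nu)$, then $(\Delta',\nu-h\alpha)$ is a frame, where*
$$\Delta'=\{-\alpha\}\cup\{\beta+m_\beta\alpha:\beta\in\Delta\setminus\{\alpha\}\}.$$

*Proof.* Write $E,F,K,L,z$ for $E_\alpha,F_\alpha,K_\alpha,L_\alpha,q_\alpha$. For $\beta\in\Delta\setminus\{\alpha\}$ put
$$\xi_n=\chi(\alpha,\beta+n\alpha),\qquad \eta_n=\chi(\beta+n\alpha,\alpha),\qquad c_n=(n)_z\bigl(1-z^{n-1}\langle\alpha,\beta\rangle\bigr).$$
Then $c_0=0$ and $c_{n+1}=1-\xi_n\eta_n+zc_n$. Define $X_0=E_\beta$, $Y_0=F_\beta$ and
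$$X_{n+1}=EX_n-\xi_nX_nE=K[K^{-1}E,X_n],\qquad Y_{n+1}=FY_n-\eta_nY_nF=L[L^{-1}F,Y_n].$$
Terms with a negative index are read as zero.

*Step 1.* We have
$$[X_n,F]=c_nLX_{n-1},\qquad [Y_n,E]=c_nKY_{n-1}.\tag{3}$$
The second identity mirrors the first. The first follows by induction, since
$$[X_{n+1},F]=(L-K)X_n-\xi_nX_n(L-K)+c_n(ELX_{n-1}-\xi_nLX_{n-1}E)=(1-\xi_n\eta_n+zc_n)LX_n .$$

*Step 2.* Let primes refer to an element $\beta'$ of $\Delta\setminus\{\alpha\}$, and put $Z_{j,n}=[X_j,Y'_n]$. The Leibniz rule and (3) give the mirror pair
$$\begin{aligned}Z_{j+1,n}&=EZ_{j,n}-\xi_jZ_{j,n}E+c'_nKZ_{j,n-1},\\ Z_{j,n+1}&=FZ_{j,n}-\eta'_nZ_{j,n}F+c_jLZ_{j-1,n}.\end{aligned}\tag{4}$$
If $\beta'\ne\beta$, then $Z_{0,0}=0$, so every $Z_{j,n}$ vanishes.

Let $\beta'=\beta$, and write $\gamma=\beta+n\alpha$ and $C_n=c_1\cdots c_n$. Then
$$Z_{n,n}=C_n(L_\gamma-K_\gamma),\qquad Z_{n,n+1}=C_{n+1}FL_\gamma .\tag{5}$$
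Indeed, $Z_{0,0}$ is given by (F1), and (4) gives inductively
$$Z_{n,n+1}=C_n(1-\xi_n\eta_n+zc_n)FL_\gamma,\qquad Z_{n+1,n+1}=C_{n+1}\bigl([E,F]L_\gamma+K(L_\gamma-K_\gamma)\bigr).$$
Starting from $Z_{0,1}=c_1FL_\beta$, the second line of (4) also gives
$$Z_{0,n+1}=\prod_{j=0}^{n}\bigl(1-z^j\langle\alpha,\beta\rangle\bigr)\,F^{n+1}L_\beta .\tag{6}$$

*Step 3.* Let $m=m_\beta$, so that $C_m\ne0$ and $c_{m+1}=0$. Either $z^m\langle\alpha,\beta\rangle=1$, or $(m+1)_z=0$ and $F^{m+1}=0$ by Lemma 1(iii). In both cases $Z_{0,m+1}=0$ by (6).

Thus $Y_{m+1}$ commutes with $E_\beta$. It commutes with $E$ by (3), and with the remaining $E_{\beta'}$ by Step 2. Lemma 1(ii) gives $Y_{m+1}=0$. The mirror argument gives $X_{m+1}=0$.

*Step 4.* Define the new operators
$$E_{-\alpha}=FL^{-1},\qquad F_{-\alpha}=K^{-1}E,\qquad E_{\beta+m\alpha}=X_m,\qquad F_{\beta+m\alpha}=C_m^{-1}Y_m .$$
Since $KL$ commutes with $E$ and $F$, we have $[E_{-\alpha},F_{-\alpha}]=L^{-1}-K^{-1}$. Since $FL^{-1}=zL^{-1}F$, Step 3 says that $[E_{-\alpha},Y_m]=0=[X_m,F_{-\alpha}]$. The other cases of (F1) are in Step 2.

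A graded subspace stable under the new operators is stable under $K,L,E,F$. By (3) and $C_m\ne0$, it is then stable under every $X_0$ and $Y_0$. This gives (F2).

Finally, $F^hv$ is nonzero and is killed by $F$. It is killed by each $X_m$, because $\nu+\beta+(m-h)\alpha\notin\nu-\mathbb N\Delta$. This gives (F3). ∎

## 3. Finiteness by convexity

Suppose $q_\alpha$ is not a root of unity. Then $\alpha$ is reflectable in $(\Delta,\nu)$ if and only if both of the following hold:

- $\langle\alpha,\mu\rangle=q_\alpha^{\alpha^\vee(\mu)}$ for a linear form $\alpha^\vee:Q\to\mathbb Z$ that is $\le0$ on $\Delta\setminus\{\alpha\}$;
- $\lambda^\nu(\alpha)\in q_\alpha^{\mathbb N}$.

If this happens in some frame, call $\alpha$ *integrable*. In that case define the reflection $s_\alpha(\mu)=\mu-\alpha^\vee(\mu)\alpha$ of $Q_{\mathbb R}=Q\otimes\mathbb R$.

**Lemma 3.** *If $\alpha$ is integrable, then $s_\alpha(S)$ is a translate of $S$.*

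*Proof.* By Lemma 2 there are frames containing $\alpha$ and $-\alpha$. So by Lemma 1(i) each string $\bigoplus_{j\in\mathbb Z}V_{\mu+j\alpha}$ is finite-dimensional. Take a graded composition series of it under $E_\alpha,F_\alpha$.

Each factor has a basis $u,F_\alpha u,\dots,F_\alpha^nu$ with $E_\alpha u=F_\alpha^{n+1}u=0$. By (2), the eigenvalues of $K_\alpha L_\alpha^{-1}$ on this basis are $q_\alpha^n,q_\alpha^{n-2},\dots,q_\alpha^{-n}$.

Write $\lambda(\alpha)=q_\alpha^a$ with $a\in\mathbb Z$. The eigenvalue in degree $\mu$ is $q_\alpha^{a+\alpha^\vee(\mu)}$. Hence $\mu\mapsto s_\alpha(\mu)-a\alpha$ reverses the list of degrees of each factor, and so preserves $S$. ∎

**Proposition 4.** *Let $\Sigma$ be a set of integrable elements such that $(\alpha^\vee(\beta))_{\alpha,\beta\in\Sigma}$ is a Cartan matrix of finite type. Let $\Sigma^\perp\subset Q_{\mathbb R}$ be the common kernel of the $\alpha^\vee$, $\alpha\in\Sigma$. If $\dim V=\infty$, then some nonzero vector of $\Sigma^\perp$ lies in $\mathbb R_{\ge0}\Delta$ for every frame $(\Delta,\nu)$.*

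*In particular, $\dim V<\infty$ if $|\Sigma|=N$.*

*Proof.* The Cartan matrix is invertible, so $Q_{\mathbb R}=\mathbb R\Sigma\oplus\Sigma^\perp$ and $\dim\Sigma^\perp=N-|\Sigma|$. The $s_\alpha$ generate a finite Weyl group $W$ with fixed space $\Sigma^\perp$.

Let $P$ be the closed convex hull of $S$, and consider the convex cone
$$C=\{\gamma\in Q_{\mathbb R}: P-t\gamma\subset P\text{ for all }t\ge0\}.$$
By Lemma 3, $C$ is $W$-stable. By Lemma 1(i), $C\subset\mathbb R_{\ge0}\Delta$ for every frame.

If $\dim V=\infty$, then $S$ is unbounded. Choose $\mu_j\in S$ with $|\mu_j|\to\infty$ and $-\mu_j/|\mu_j|\to\gamma$. For $y\in P$ and $t\ge0$, the points $y+t(\mu_j-y)/|\mu_j|$ eventually lie in $P$ and tend to $y-t\gamma$. So $0\ne\gamma\in C$.

The vector $\sum_{w\in W}w\gamma$ lies in $C\cap\Sigma^\perp$. It is nonzero, being a sum of nonzero vectors of $\mathbb R_{\ge0}\Pi$. ∎

## 4. One chain of reflections

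By Lemma 1(iii), $\dim V<\infty$ implies that $\lambda$ is dominant. **Assume from now on that $\lambda$ is dominant.**

Let $\Sigma_0$ consist of the $\alpha_i$ for which $q_i$ is not a root of unity. In a standard diagram, every edge at such a vertex has its label in $q_i^{-\mathbb N}$. So all elements of $\Sigma_0$ are integrable. In Cartan type $\Sigma_0=\Pi$, and Proposition 4 finishes the proof.

### 4.1 The chain

In each remaining type except Ex2, take the following path $\gamma_1,\dots,\gamma_k$ in the diagram.

| A, B, C, D | F(4) | G(3) | Ex3 | Ex4 |
|---|---|---|---|---|
| $\alpha_n,\dots,\alpha_{n+m-1}$ | $\alpha_1,\alpha_2,\alpha_3,\alpha_4$ | $\alpha_1,\alpha_2,\alpha_3$ | $\alpha_2,\alpha_1$ | $\alpha_3,\alpha_2,\alpha_1$ |

Put $\beta_t=\gamma_1+\dots+\gamma_t$. In every case $q_{\gamma_1}=-1$ and $\langle\gamma_t,\gamma_{t+1}\rangle=q_{\gamma_{t+1}}^{-1}$, so $q_{\beta_t}=-1$ for all $t$.

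Now $h(-1,\ell)$ is $0$ if $\ell=1$, and $1$ otherwise. So reflection at $\beta_t$ negates $\beta_t$ and adds it to exactly those other basis elements that are not orthogonal to it. Starting from $(\Pi,0)$, we reflect at $\beta_1,\dots,\beta_k$ in turn and call the final basis $\Pi'$.

**Types A, B, C, D.** Here $\beta_t=\delta_n-\varepsilon_t$, and the $t$-th reflection moves $\delta_n$ past $\varepsilon_t$. So $\Pi'$ contains the successive differences of
$$\delta_1,\dots,\delta_{n-1},\varepsilon_1,\dots,\varepsilon_m,\delta_n .$$
The extra element $\alpha_N$ changes only in the last one or two steps:
$$\text{B: }\ \varepsilon_m\mapsto\delta_n;\qquad \text{C: }\ 2\varepsilon_m\mapsto\delta_1+\varepsilon_m;\qquad \text{D: }\ \varepsilon_{m-1}+\varepsilon_m\mapsto\delta_n+\varepsilon_m\mapsto2\delta_n .$$

**Exceptional types.** The successive bases are as follows, with the next $\beta_t$ in bold.

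- F(4): $\Pi\to\{-1000,\mathbf{1100},0010,0001\}\to\{0100,-1100,\mathbf{1110},0001\}\to\{1210,0010,-1110,\mathbf{1111}\}\to\{2321,0010,0001,-1111\}$.
- G(3): $\Pi\to\{-100,\mathbf{110},001\}\to\{010,-110,\mathbf{111}\}\to\{121,001,-111\}$.
- Ex3: $\Pi\to\{\mathbf{110},-010,011\}\to\{-110,100,121\}$.
- Ex4: $\Pi\to\{1000,\mathbf{0110},-0010,0011\}\to\{\mathbf{1110},-0110,0100,0121\}\to\{-1110,1000,0100,1231\}$.

These steps are read off from the rows $(\langle\beta_t,\alpha_i\rangle)_i$:

| | $t=2$ | $t=3$ | $t=4$ |
|---|---|---|---|
| F(4) | $(q^{-1},q,q^{-2},1)$ | $(q^{-1},q^{-1},q^2,q^{-2})$ | $(q^{-1},q^{-1},1,q^2)$ |
| G(3) | $(q^{-1},q,q^{-3})$ | $(q^{-1},q^{-2},q^3)$ | |
| Ex3 | $(q,q^{-1},r^{-1})$ | | |
| Ex4 | $(q^{-1},q,q^{-1},r^{-1})$ | $(q,1,q^{-1},r^{-1})$ | |

In type Ex2 we reflect once, at $\beta_1=\alpha_1$. Since $h(\zeta,q)=2$, we get $\Pi'=\{-10,21\}$.

In all cases Lemma 2 yields a frame $(\Pi',\nu)$ with $\nu=-\sum_t h_t\beta_t$, where $h_t$ is the number $h$ at step $t$. Put $H=\sum_th_t$.

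### 4.2 Types A and C

Apply Proposition 4 with $\Sigma=\Sigma_0$.

In type A, $\Sigma^\perp$ consists of the vectors $a\sum\delta_i+a'\sum\varepsilon_j$ with $na+ma'=0$. On $\mathbb R_{\ge0}\Pi$ the coefficient of $\delta_1$ is $\ge0$. On $\mathbb R_{\ge0}\Pi'$ the coefficient of $\delta_n$ is $\le0$. So a vector of $\Sigma^\perp$ lying in both cones is zero.

In type C, $\Sigma^\perp$ is spanned by $(\delta_1+\varepsilon_m)-(\varepsilon_m-\delta_1)$, a difference of two elements of $\Pi'$. So it meets $\mathbb R_{\ge0}\Pi'$ only in zero.

Hence $\dim V<\infty$ in both types.

### 4.3 The other types

Here $\theta\in\Pi'$. From the diagram we get $\langle\theta,\mu\rangle=q_\theta^{\theta^\vee(\mu)}$ with the following $\theta^\vee$, where $\mu=\sum\mu_i\alpha_i$.

| Type | $\theta^\vee(\mu)$ | $d$ | Cartan type of $\Sigma_0\cup\{\theta\}$ |
|---|---|---|---|
| B | twice the coefficient of $\delta_n$ | 2 | $B_n\times B_m$ |
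| D | the coefficient of $\delta_n$ | 1 | $C_n\times D_m$ |
| F(4) | $\mu_1$ | 1 | $A_1\times B_3$ |
| G(3) | $2\mu_1$ | 2 | $A_1\times G_2$ |
| Ex2 | $\mu_1$ | 1 | $A_1\times A_1$ |
| Ex3 | $\mu_2$ | 1 | $A_1^3$, if neither $r$ nor $qr$ is a root of unity |
| Ex4 | $\mu_3-\mu_4$ | 1 | $A_2\times A_2$ |

In each row, $\theta^\vee\le0$ on $\Pi'\setminus\{\theta\}$, and $\theta^\vee(\beta_t)=d$ for every $t$. Therefore
$$\lambda^\nu(\theta)=\lambda(\theta)\,q_\theta^{-dH}.\tag{7}$$

Suppose $q_\theta$ is not a root of unity. By (7) and Lemma 1(iii), $\dim V<\infty$ implies
$$\lambda(\theta)=q_\theta^{\,b}\quad\text{for an integer }b\ge dH.\tag{8}$$
Conversely, (8) makes $\theta$ integrable. Then Proposition 4 with $\Sigma=\Sigma_0\cup\{\theta\}$ gives $\dim V<\infty$, provided $|\Sigma|=N$.

This leaves only sufficiency in type Ex3 with $r$ or $qr$ a root of unity. They cannot both be roots of unity. In the first case assume (8) and put $\rho=\alpha_3$; in the second put $\rho=\theta$. The vectors $\alpha_1,\alpha_3,\theta$ are pairwise orthogonal. Let $\Sigma$ consist of the two that differ from $\rho$. They are integrable, and $\Sigma^\perp=\mathbb R\rho$.

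Since $q_\rho\ne1$ is a root of unity, $\rho$ is reflectable. So there are frames containing $\rho$ and $-\rho$, and Proposition 4 gives $\dim V<\infty$.

We have proved (b). We have also shown that in case (c), for dominant $\lambda$, **$\dim V<\infty$ if and only if (8) holds.**

## 5. Solving the inequality

Let $\lambda(\theta)=q_\theta^b$ with $b\in\mathbb N$. We have $H\le k$, except that $H\le2$ in type Ex2. Thus $dH\le b_0$, and (8) holds whenever $b\ge b_0$. **Assume $b<b_0$.** We use repeatedly that two powers of $q$, or of $p$, that differ by a root of unity have the same exponent.

**Ex2.** If $H\le b\le1$, then $\lambda_1=\zeta^H$ and $\zeta^{2H}q^{a_2}=\zeta^bq^{-b}$. So $a_2=b=H=0$ and $\lambda=1$. Conversely, $\lambda=1$ gives $H=0$.

For the other types consider, for $0\le x<k$, the equation
$$\lambda(\beta_{x+1})\,q_{\gamma_2}\cdots q_{\gamma_{x+1}}=1.\tag{$*_x$}$$

**Lemma 5.** *We have $H<k$ if and only if some $(*_x)$ holds. If $(*_x)$ holds, then $H\ge x$, with equality if and only if $\lambda(\gamma_t)=1$ for all $t>x+1$.*

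*Proof.* Let $u_t=\lambda^{\nu_t}(\beta_t)$, where $\nu_t=-\sum_{s<t}h_s\beta_s$. Then $h_t=0$ if $u_t=1$, and $h_t=1$ otherwise. The vector $\gamma_{t+1}$ is orthogonal to $\nu_t$, and $\langle\beta_{t+1},\beta_t\rangle=q_{\gamma_{t+1}}^{-1}$. Hence
$$u_1=\lambda(\gamma_1),\qquad u_{t+1}=u_t\,\lambda(\gamma_{t+1})\,q_{\gamma_{t+1}}^{\,h_t}.\tag{9}$$
So if $h_1=\dots=h_x=1$, the left side of $(*_x)$ is $u_{x+1}$.

By dominance, that left side is multiplied by a positive power of $q$ when $x$ increases by one. So at most one $(*_x)$ holds. Consequently $(*_x)$ holds exactly when $h_{x+1}$ is the first $h_t$ to vanish. By (9), all later $h_t$ then vanish exactly when all later $\lambda(\gamma_t)$ equal $1$. ∎

Thus $dH\le b<b_0$ forces some $(*_x)$ with $dx\le b$. We substitute this into $\lambda(\theta)=q_\theta^b$.

**B.** Here $(*_x)$ reads $\lambda_n\cdots\lambda_{n+x}=q^{-x}$. Write $\prod_{i>n+x}\lambda_i=p^c$, with $c\ge0$. Then $b=2x-c$. Since $b\ge2x$, we get $b=2x$ and $\lambda_i=1$ for all $i>n+x$. Conversely, these conditions give $(*_x)$ and $H=x$.

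**D.** The equation $(*_x)$ is the same as in type B. If $x=m-1$, then $b=x$. If $x\le m-2$, then $\theta-2\beta_{x+1}=2\varepsilon_{x+1}$ is a combination, with positive coefficients, of all the $\alpha_i$ with $i>n+x$. Write $\lambda(2\varepsilon_{x+1})=q^c$, with $c\ge0$. Then $2b=2x-c$. So $b=x$ and all these $\lambda_i$ equal $1$. Conversely, the listed condition gives $(*_b)$ and $H=b$.

**F(4).** For $x=0,1,2,3$, eliminating $\lambda_1$ by $(*_x)$ gives, respectively,
$$3b=-3a_2-4a_3-2a_4,\qquad 2-a_2-4a_3-2a_4,\qquad 6-a_2-2a_4,\qquad 10-a_2+2a_4 .$$
The inequalities $x\le b\le3$ leave three cases:

- $x=b=0$ and $\lambda=1$;
- $x=b=2$, $a_2=a_4=0$ and $\lambda_1\lambda_2\lambda_3=q^{-3}$;
- $x=b=3$, $a_2=2a_4+1$ and $\lambda_1\lambda_2\lambda_3\lambda_4=q^{-5}$.

These are the listed cases, and in each $H=x$ by Lemma 5.

**G(3).** For $x=0,1,2$ we get, respectively,
$$b=-2a_2-3a_3,\qquad 1-a_2-3a_3,\qquad 4-a_2 .$$
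The inequality $b\ge2x$ leaves $x=b=0$ with $\lambda=1$, and $x=2$, $b=4$ with $\lambda_2=1$ and $\lambda_1\lambda_3=q^{-4}$. In both cases $H=x$.

**Ex3.** By Lemma 5, $H\le1$ if and only if $\lambda_2=1$ or $\lambda_1\lambda_2=q^{-1}$. Also $H=0$ if and only if $\lambda_1=\lambda_2=1$, which for $b=0$ means $\lambda=1$.

**Ex4.** The equations $(*_0),(*_1),(*_2)$ are $\lambda_3=1$, $\lambda_2\lambda_3=q^{-1}$ and $\lambda_1\lambda_2\lambda_3=q^{-2}$. The last gives $b=6+2a_1+a_2+a_4$, contradicting $b\le2$. So $H\le2$ if and only if $(*_0)$ or $(*_1)$ holds.

Under $(*_1)$ we have $b=3-a_1+a_2+a_4$, so $a_1>0$ and $H=2$. Under $(*_0)$ with $\lambda_2\ne1$, (9) gives $u_2=\lambda_2\neq1$ and $u_3=q\lambda_1\lambda_2\neq1$, so again $H=2$. Hence $H\le1$ if and only if $\lambda_2=\lambda_3=1$.

Finally, $H=0$ if and only if $\lambda_1=\lambda_2=\lambda_3=1$, which for $b=0$ means $\lambda=1$.

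This proves (c) and completes the proof of the Theorem. ∎

## 6. Comparison with [AYY], and other diagrams

### Parameters

The parameter $\hat q$ of [AYY, §7] is our $p$ in types B and D. It satisfies $\hat q^2=q$ in types F(4) and G(3), and it equals $q$ in types Ex2, Ex3 and Ex4. Type $\mathrm B(0,N)$ is of Cartan type, and $\mathrm D(2,1;x)$ is included in Ex3. With these substitutions our conditions are those of [AYY, Theorems 7.1–7.3, 7.5, 7.6, 7.7(1)–(4)].

### A correction in type Ex4

Solving $\lambda(\theta)=r^b$ in the three nontrivial alternatives gives, with $x,y\in\mathbb N$,
$$\lambda=(q^{2x},1,1,r^{2x+1}),\qquad \lambda=(q^{2x},q^y,1,q^{-2(x+y+1)}),$$
$$\lambda=(q^{x+1},\,q^{x-2y},\,q^{-x+2y-1},\,q^{-2y})\qquad(2y\le x).$$
The first two families are (irrEx4-3) and (irrEx4-4) of [AYY, Theorem 7.7(5)]. The third is the correct form of (irrEx4-5), where the arXiv text prints $\lambda_3=q^{3(-x+2y-1)}$ and $\lambda_4=q^{-2(x+y+1)}$.

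The correction is needed. The weight $\lambda=(q,1,q^{-1},1)$ gives a finite-dimensional module and satisfies the criterion derived in the proof in [AYY], but it is absent from the printed list. I have not compared this entry with the journal version.

### Non-standard diagrams

Let $N\ge2$, and suppose $U(\chi)$ has a finite irreducible root system and an infinite-dimensional positive part. Heckenberger's classification [H1], in the form of [AYY, Theorem 5.7], says that some sequence of basis changes $\Delta\mapsto\Delta'$ as in Lemma 2 turns its diagram into a standard one, up to renumbering. The Theorem does not depend on this result, but extends by it as follows.

If $q_\alpha$ is not a root of unity, the basis change is $s_\alpha$. It preserves the diagram, since $q_{s_\alpha\mu}=q_\mu$ for all $\mu$. In particular, a diagram equivalent to one of Cartan type is itself of Cartan type, so part (b) has the full generality of [AYY, Theorem 7.2]. A step with $q_\alpha=1$ requires an isolated vertex and also preserves the diagram.

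Omit all such steps. In those that remain, $q_\alpha\ne1$ is a root of unity, so Lemma 2 applies for every $\Lambda$. We reach a frame $(\Delta,\nu)$ with a standard diagram. Our proof used only (1) and (F1)–(F3). So the Theorem, with $\Delta$ and $\lambda^\nu$ in place of $\Pi$ and $\lambda$, decides whether $\dim V<\infty$ for every such $\chi$.
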